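# A short proof of convergence to equilibrium for the Kompaneets equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballew, Iyer, Levermore, Liu and Pego proved that every nonzero solution of the Kompaneets equation converges in $L^1$ to a Bose–Einstein equilibrium, determined by the total photon loss at zero energy. We give a short, self-contained proof. It applies the classical weak maximum principle to the number of photons above a given energy. It needs no entropy, $L^1$ contraction, compactness of orbits or invariance principle. The same estimates give an algebraic rate of convergence.

## 1. The theorem

The Kompaneets equation for the photon number density $n(x,t)$ is

$$
n_t=\partial_xJ[n],\qquad J[n]=x^2n_x+(x^2-2x)n+n^2,\qquad x,t>0. \tag{1}
$$

Subscripts $x$ and $t$ denote derivatives. By a *solution* we mean a nonnegative classical solution of (1) such that:

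- **(S1)** $n\in C([0,\infty);L^1(0,\infty))$, and $n$ is bounded on $(0,\infty)\times(0,T]$ for each $T<\infty$;
- **(S2)** $J[n]\to0$ as $x\to\infty$, locally uniformly in $t>0$.

No boundary condition is imposed at $x=0$. Solutions are smooth for $x,t>0$ by interior parabolic regularity.

Bounded data $n^{\rm in}\ge0$ with $x^2n^{\rm in}(x)\to0$ at infinity have a unique global solution; see Escobedo, Herrero and Velázquez [5, Theorem 2], as stated in [1, §2.1]. That solution satisfies (S1). It also satisfies (S2), because $x^2n$ and $x^2n_x$ tend to $0$ at infinity, locally uniformly in $t>0$. Our class therefore contains all the solutions considered in [1].

Write

$$
N(t)=\int_0^\infty n(x,t)\,dx,\qquad M=N(0),\qquad b_c(x)=\frac{c\,x^2}{e^x-c}.
$$

The Bose–Einstein equilibria $x^2/(e^{x+\mu}-1)$, $0\le\mu<\infty$, are the functions $b_c$ with $c=e^{-\mu}\in(0,1]$.

**Theorem 1.** *Let $n$ be a solution with $M>0$. Then $n(0,t):=\lim_{x\to0^+}n(x,t)$ exists for every $t>0$. There is a unique $c\in(0,1]$ such that*

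$$
\int_0^\infty b_c\,dx=M-\int_0^\infty n(0,t)^2\,dt,
$$

*and $\|n(\cdot,t)-b_c\|_{L^1}\to0$ as $t\to\infty$.*

In particular, photons are lost in finite time whenever $M>\int_0^\infty b_1=2\zeta(3)$.

### Previous work

Theorem 1 is the main theorem of Ballew, Iyer, Levermore, Liu and Pego [1, §2.3], and theirs is the only proof I know. Convergence was described earlier in the asymptotic study [6]. Analogous theorems for simplified models were proved in [2, 7].

The proof in [1] begins with an Oleinik-type slope bound and a formula for the photon loss. It then establishes, in turn:

- strong convergence of the flux at $x=0$, an $L^1$ contraction, and a comparison principle;
- time-independent bounds, from two families of stationary supersolutions;
- strict positivity, and the entropy identity for exponentially decaying data;
- $BV$ compactness of orbits and a LaSalle invariance principle;
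- the extension to general data by truncation.

### What is new

We keep the slope bound and the loss formula, and prove both below. The four items above are replaced by one short lemma and a direct passage to the limit. Three observations make this possible. All concern the tail mass $u(x,t)=\int_x^\infty n(y,t)\,dy$.

1. Including $u$ in the slope bound makes that bound depend only on $M$. It then also prevents concentration of mass at $x=0$.
2. The difference between $u$ and the tail mass of $b_c$ solves a linear equation with no zeroth-order term. An explicit barrier shows that it forgets its initial values on every half-line $[a,\infty)$ with $a>0$.
3. On $[a,\infty)$ the singular profiles $b_c$ with $1<c<e^a$ are admissible, so any mass can be matched. Supercritical mass needs no separate argument.

The idea of obtaining the trace $n(0,t)$ from a slope bound comes from [1, 7], and the averaging in Step 2 follows [1]. Cumulative mass variables have been used for other bosonic Fokker–Planck equations, for example in [3, 4].

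Section 2 is the complete proof. Section 3, which is not needed for Theorem 1, gives two quantitative by-products.

## 2. Proof of Theorem 1

By (S1), $u$ is continuous on $[0,\infty)^2$. By Dini's theorem, $u\to0$ as $x\to\infty$, uniformly for bounded $t$. Integrating (1) and using (S2) gives

$$
u_x=-n,\qquad u_t=-J[n]. \tag{2}
$$

Let $L=\partial_t-x^2\partial_x^2-\beta(x,t)\partial_x$, with any coefficient $\beta$. Then $Lw\ge0$ at any point where a smooth function $w$ attains its maximum over $(a,\infty)\times(s,T]$. This gives the weak maximum principle:

> **(MP)** Let $w$ be continuous on $[a,\infty)\times[s,T]$, with $Lw\le0$ for $x>a$, $t>s$. Suppose that $w\le0$ for $x=a$ and for $t=s$, and that $w_+\to0$ uniformly as $x\to\infty$. Then $w\le0$.

Indeed, otherwise $e^{-t}w$ has a positive maximum, at which $0\le L(e^{-t}w)\le-e^{-t}w<0$.

### Step 1. A slope bound

We claim that

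$$
n_x\ge-\Big(\frac1t+1+3x+u\Big). \tag{3}
$$

Let $P=\partial_t-x^2\partial_x^2-(x^2+2x+2n)\partial_x$. Differentiating (1), and using (2), we find

$$
Pn_x=2n_x^2+(4x-2)n_x+2n,\qquad Pu=n^2+4xn,\qquad Px=-(x^2+2x+2n).
$$

Put $r=-n_x-3x$ and $v=r-u-1$, so that (3) reads $v\le1/t$. The three identities give

$$
-Pv=2(r-1)(r+2)+(n-2)^2+x(8r+3x+4n).
$$

Where $v\ge0$ we have $r-1\ge v\ge0$, and hence $Pv\le-v^2$.

We compare $v$ with a barrier of Keller–Osserman type. For $\delta>0$ and $x,t>\delta$, let

$$
\psi=\frac1{t-\delta}+g(x),\qquad g(x)=\frac{6}{\log^2(x/\delta)}.
$$

Since $x^2g''+xg'=g^2$ and $g'<0$, we have $P\psi\ge-(t-\delta)^{-2}-g^2\ge-\psi^2$.

Fix $T>\delta$. By (S1), (S2) and the formula for $J$, the slope $n_x$ is bounded for large $x$, uniformly in $t\in[\delta,T]$. So $v<0$ for large $x$. Also $\psi\to\infty$ as $x\downarrow\delta$ or $t\downarrow\delta$. If $v-\psi$ were positive somewhere in $(\delta,\infty)\times(\delta,T]$, it would therefore attain a positive maximum there. At that point

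$$
0\le P(v-\psi)\le\psi^2-v^2<0,
$$

which is impossible. Thus $v\le\psi$, and letting $\delta\to0$ proves (3).

### Step 2. The trace and the loss formula

Fix $t>0$. By (3), the nonnegative function $n(x,t)+Cx$ is nondecreasing on $(0,1)$ for some $C>0$. Hence $n(0,t)$ exists.

Now write $J[n]=(x^2n)_x+(x^2-4x)n+n^2$ and average (2) over $\varepsilon<x<2\varepsilon$. Since $n$ is bounded on bounded time intervals, for fixed $0<s<t$ we get

$$
\frac1\varepsilon\int_\varepsilon^{2\varepsilon}\big(u(x,s)-u(x,t)\big)\,dx
=\int_s^t\frac1\varepsilon\int_\varepsilon^{2\varepsilon}n^2\,dx\,d\tau+O(\varepsilon).
$$

Let $\varepsilon\to0$, using dominated convergence, and then let $s\to0$. This gives $N(t)=M-\int_0^tn(0,\tau)^2\,d\tau$. Consequently $0\le u\le M$, and

$$
N(t)\downarrow N_\infty:=M-\int_0^\infty n(0,\tau)^2\,d\tau\ge0 .
$$

For $t\ge1$, (3) now gives $n_x\ge-(M+2+3x)$. Also $n(y,t)\le M$ for some $y\in[1,2]$. Hence $n\le K:=3M+16$ for $x\le1\le t$, and so

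$$
0\le N(t)-u(x,t)\le Kx\qquad(0\le x\le1\le t). \tag{4}
$$

### Step 3. Comparison of tail masses

For every $c\ge0$, direct differentiation gives $J[b_c]=0$ on $\{x>0:e^x>c\}$. On this set put $U_c(x)=\int_x^\infty b_c$. If $c\le1$, then $U_c$ is bounded and continuous on $[0,\infty)$. Let

$$
h(x)=\Big(\frac{x}{x+5}\Big)^4 .
$$

**Lemma.** *Let $W=u-U_c$.*

**(a)** *If $a>0$, $0\le c<e^a$ and $U_c(a)\le M$, then for $x\ge a$ and $0\le s<T$,*

$$
|W(x,T)|\le\max_{s\le t\le T}|W(a,t)|+2Me^{-h(a)(T-s)} .
$$

**(b)** *If $0\le c\le1$, then $\sup_{x\ge0}W$ and $\sup_{x\ge0}(-W)$ are nonincreasing in $t\ge0$.*

*Proof.* By (2), $W_x=b_c-n$ and $W_t=J[b_c]-J[n]$. Hence

$$
LW=0,\qquad\text{where } L=\partial_t-x^2\partial_x^2-(x^2-2x+n+b_c)\partial_x .
$$

The only property of $n+b_c$ that we need is that it is nonnegative.

(a) We have $h'=20x^3/(x+5)^5>0$ and

$$
x^2h''+(x^2-2x)h'=\Big(x+\frac{x^3}{x+5}\Big)h'=\frac{20(x^2+x+5)}{(x+5)^2}\,h\ge2h .
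$$

So $Lh\le-2h$, and $\Phi=(2-h(x))\,e^{-h(a)(t-s)}$ satisfies $L\Phi\ge0$ for $x\ge a$. At $t=s$ we have $|W|\le M\le M\Phi$. Now apply (MP) to $\pm W-M\Phi-\max_{s\le t\le T}|W(a,t)|$.

(b) We have

$$
L\Big(\frac{e^{4t}}x\Big)=e^{4t}\Big(1+\frac{n+b_c}{x^2}\Big)>0 .
$$

Fix a sign and $s\ge0$, and let $D=\sup_x(\pm W(x,s))$. Then $D\ge0$, because $W$ vanishes at infinity. Since $W$ is bounded, for each $\varepsilon>0$ we can apply (MP) to $\pm W-D-\varepsilon e^{4t}/x$ with any sufficiently small $a$. Letting $a\to0$ and then $\varepsilon\to0$ gives $\pm W\le D$ for $t\ge s$. ∎

### Step 4. Passage to the limit

**The tail mass converges.** Let $0<a\le1$. As $c$ runs over $[0,e^a)$, the value $U_c(a)$ increases continuously from $0$ to $\infty$, because $b_{e^a}$ has a simple pole at $a$. Choose $c_a$ with $U_{c_a}(a)=N_\infty$. By (4),

$$
|u(a,t)-U_{c_a}(a)|\le N(s)-N_\infty+Ka\qquad(t\ge s\ge1).
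$$

In part (a) of the Lemma, let $T\to\infty$ and then $s\to\infty$. We obtain

$$
\limsup_{t\to\infty}|u(x,t)-U_{c_a}(x)|\le Ka\qquad(x\ge a).
$$

Since $0\le c_a<e^a$, there is a sequence $a\to0$ along which $c_a$ tends to some $c\in[0,1]$. It follows that

$$
\lim_{t\to\infty}u(x,t)=U_c(x)\qquad\text{for every }x>0. \tag{5}
$$

Then (4) gives $0\le N_\infty-U_c(x)\le Kx$ for $0<x\le1$, so $\int_0^\infty b_c=N_\infty$. This determines $c$ uniquely, because $b_c$ is strictly increasing in $c$.

**The limit is not zero.** Part (b) of the Lemma gives $N(t)-U_1(0)\ge\inf_x\big(u(x,0)-U_1(x)\big)$. Therefore

$$
N_\infty\ge\inf_{x\ge0}\Big(\int_0^xb_1(y)\,dy+\int_x^\infty n(y,0)\,dy\Big). \tag{6}
$$

The expression in parentheses is continuous and positive on the compact interval $[0,\infty]$. So $N_\infty>0$, and hence $c>0$.

**The density converges.** For $t\ge1$ and $0<\eta<x$, the slope bound gives, with $C_x=M+2+6x$,

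$$
\frac{u(x-\eta,t)-u(x,t)}{\eta}-C_x\eta\;\le\; n(x,t)\;\le\;\frac{u(x,t)-u(x+\eta,t)}{\eta}+C_x\eta . \tag{7}
$$

Let $t\to\infty$, using (5), and then let $\eta\to0$. This shows that $n(x,t)\to b_c(x)$ for every $x>0$. Finally, as in Scheffé's lemma,

$$
\|n(\cdot,t)-b_c\|_{L^1}=2\int_0^\infty(b_c-n)_+\,dx+N(t)-N_\infty . \tag{8}
$$

The right side tends to $0$ by dominated convergence, since $(b_c-n)_+\le b_c$. This proves Theorem 1. ∎

## 3. Two by-products

**Theorem 2.** *In the setting of Theorem 1, with $n^{\rm in}=n(\cdot,0)$:*

**(i)** $\displaystyle\int_0^\infty n(0,t)^2\,dt\le\sup_{x\ge0}\int_0^x(n^{\rm in}-b_1)\,dy$.

**(ii)** *$\|n(\cdot,t)-b_c\|_{L^1}\le Ct^{-1/13}$ for $t\ge1$, where $C$ depends only on $M$.*

Part (i) sharpens the bound $\int_0^\infty(n^{\rm in}-b_1)_+\,dy$ that follows from [1, §2.3]. As for (ii), the results of [1] control the distance to equilibrium by the entropy gap and the future loss, for exponentially decaying data, but give no rate in $t$. The exponent $1/13$ is not optimized.

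*Proof.* Part (i) is (6), subtracted from $M$.

For (ii), $C$ denotes constants depending only on $M$. Let $k\ge2$ be an integer and put $a=1/k$. Divide $[1,1+k^6]$ into $k$ intervals of length $k^5$. On one of them, say $[s,T]$, we have $N(s)-N(T)\le Ma$. Choose $p\in[0,e^a)$ with $U_p(a)=N(T)$. Since $h(a)k^5\ge k/6^4$, part (a) of the Lemma and (4) give

$$
|u(x,T)-U_p(x)|\le(M+K)a+2Me^{-k/6^4}\le Ca\qquad(x\ge a).
$$

Let $q=\min(p,1)$, so that $0\le p-q\le2a$. For $x\ge2a$ we have $p,q\le e^{x/2}$, and hence

$$
0\le b_p-b_q=\frac{(p-q)x^2e^x}{(e^x-p)(e^x-q)}\le 2a\,\frac{x^2}{(e^{x/2}-1)^2}.
$$

The last fraction is integrable on $(0,\infty)$. So $|u(x,T)-U_q(x)|\le Ca$ for $x\ge2a$. This extends to all $x\ge0$, because $n(\cdot,T)\le K$ and $b_q\le1$ on $(0,1]$.

By part (b) of the Lemma, $|u-U_q|\le Ca$ for all $t\ge T$. Then (5) gives $|U_c-U_q|\le Ca$. Thus $|u-U_c|\le C/k$ whenever $t\ge1+k^6$. Since also $|u-U_c|\le M$ at all times, we conclude that

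$$
\sup_{x\ge0}|u(x,t)-U_c(x)|\le Ct^{-1/6}\qquad(t\ge1). \tag{9}
$$

Take $\eta=t^{-1/12}$. From $J[b_c]=0$ we get $x^2b_c'\le2xb_c-b_c^2\le x^2$, so $b_c'\le1$. Together with (7) and (9), this gives $b_c-n\le C(1+x)\eta$ for $x>\eta$. The same bound holds for $x\le\eta$, because $b_c\le x$. Hence

$$
(b_c-n)_+\le\min\{C(1+x)\eta,\;b_1\}\le\big(C(1+x)\eta\big)^{12/13}\,b_1^{1/13}.
$$

The right side has integral at most $Ct^{-1/13}$. Now (ii) follows from (8), together with (9) at $x=0$. ∎
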